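\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Sunflower-Free Families of Subspaces\\ and Transversal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Families of $k$-dimensional subspaces over $\F_q$ which contain no
sunflower with $s$ petals are considered. The argument of Erd\H{o}s and
Rado bounds their size by $(s-1)^k[k]!$, where $[k]!$ is the
$q$-factorial. For sets the factorial in this bound is known to be far
too large. It is proved that for subspaces it is needed. If $s$ exceeds
an explicit function of $k$ and is at most $q$, the bound is attained up
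to a factor which depends only on $k$. For every $s\geq3$ and every $q$,
families of size $([k]!)^{\gamma(s)-o(1)}$ are obtained as
$k\to\infty$, where $\gamma(3)=1/4$ and $\gamma(s)\to1$. The families
are lifted matrix codes whose prefixes resemble the transversal designs
formed by lifted MRD codes. For sunflowers whose petals are in general
position, the gap between the exponents in the bounds of Ihringer and
Kupavskii is divided by more than $s-1$.
\end{abstract}

\begin{IEEEkeywords}
constant dimension codes, lifted MRD codes, subspace evasive sets,
sunflowers, transversal designs.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{L}{et} $X_1,\ldots,X_s$ be distinct $k$-dimensional
subspaces of a vector space over the field $\F_q$ with $q$ elements.
They form an \emph{$s$-sunflower} with \emph{kernel} $Y$ if
$$
X_i\cap X_j=Y \quad\text{for all } i\neq j .
$$
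The subspaces $X_i$ are its \emph{petals}. The sunflower will be called
\emph{strong} if the sum of the quotients $X_i/Y$ is direct, i.e., if
$$
\dim(X_1+\cdots+X_s)=\dim Y+s(k-\dim Y).
$$

\begin{example}
The three one-dimensional subspaces of $\F_2^2$ form a $3$-sunflower
which is not strong. The three coordinate axes of $\F_2^3$ form a strong
$3$-sunflower.
\end{example}

We denote by $\cF_q(k,s)$ the largest size of a family of
$k$-dimensional subspaces with no $s$-sunflower, and by $\cF^*_q(k,s)$
the largest size of such a family with no strong $s$-sunflower. The
dimension of the ambient space is not restricted. Unless stated
otherwise, $k\geq2$ and $s\geq3$. We write $[i]=\frac{q^i-1}{q-1}$ and
$[k]!=[1][2]\cdots[k]$, so that
\begin{equation}
\label{eq:factorial}
q^{\binom k2}\leq [k]!\leq 2^{k-1}q^{\binom k2}.
\end{equation}

Erd\H{o}s and Rado~\cite{ErRa60} proved that a family of $k$-sets with
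no $s$-sunflower has at most $(s-1)^kk!$ members. They conjectured that
the bound can be replaced by one which is exponential in $k$ for each
$s$. Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ21} removed most of the
factorial, and a refinement of their method~\cite{BCW21} gives the bound
$(Cs\log k)^k$, where $C$ is an absolute constant.

The problem for subspaces was studied by Ihringer and
Kupavskii~\cite{IhKu26}. They reserve the word sunflower for strong
sunflowers, and call the sunflowers defined above \emph{set-like}. By
iterating lifted maximum rank distance (MRD) codes they obtained the
lower bounds in the following theorem.

\begin{theorem}[\cite{IhKu26}]
\label{thm:IK}
Let $U=(s-1)\binom{k+1}{2}-k$. Then
$\cF^*_q(k,s)\leq(\frac{q}{q-1})^kq^U$. If $s\geq k+1$ then
$\cF^*_q(k,s)\geq q^U$, and if $s\leq k$ then
$\cF^*_q(k,s)\geq q^{U-\binom{k+1}{2}}$.
\end{theorem}

Sunflowers which need not be strong are the ones which arise in coding
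theory, as equidistant constant dimension
codes~\cite{BDD22,CGMZ26,EtRa15}. They were also used to prove sampling
lower bounds for polynomials~\cite{KhSh26}. For these sunflowers the
argument of~\cite{ErRa60} gives the exact $q$-analog of the classical
bound,
\begin{equation}
\label{eq:ER}
\cF_q(k,s)\leq(s-1)^k[k]!~.
\end{equation}
The lower bounds of Theorem~\ref{thm:IK} do not apply to $\cF_q(k,s)$.
The construction of families with no set-like sunflower was taken up by
Otal~\cite{Ota26}. We are not aware of an earlier lower bound on
$\cF_q(k,s)$ whose exponent is quadratic in $k$. This leaves the
question of Erd\H{o}s and Rado for subspaces: can the factorial be
removed from~(\ref{eq:ER})?

In this paper we show that it cannot. It was
observed by Etzion and Silberstein~\cite{EtSi13} that a lifted MRD
code is a transversal design in subspaces: a subspace of a certain
dimension determines the codeword which contains it. If the first
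columns of a matrix code form such a design, then the kernel of a
sunflower determines these columns in all the petals, and too few
columns remain to keep the petals apart. Layers of MRD codes play this
role in~\cite{IhKu26}. To approach~(\ref{eq:ER}) we need layers which
consist of one column each, and the corresponding designs do not exist.
We replace them by packings in which a subspace determines the codeword
up to a bounded number of choices.

First, let $D_k=k^{\lfloor k^2/4\rfloor}$. We prove that if
$D_k<s\leq D_kq$ then
$$
\cF_q(k,s)\geq(4D_k)^{1-k}(s-1)^k[k]!~.
$$
Hence in this range~(\ref{eq:ER}) has the right order of magnitude in
both $q$ and $s$. In particular,
$\cF_q(k,s)=\Theta(q^{\binom k2})$ for all fixed $k$ and $s>D_k$.

Next, we prove that for all $q$, $k$, and $s\geq3$,
$$
\log_q\cF_q(k,s)\geq
\Bigl(1-\frac{1}{\sqrt{2s-2}}\Bigr)^2\,\frac{k^2}{2}-5k~.
$$
Thus $\log\cF_q(k,s)=\Theta(k^2)$ for all fixed $q$ and $s\geq3$, and
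the analogs for subspaces of the sunflower conjecture and of the bound
of~\cite{ALWZ21} are both false.

Finally, we improve the lower bound of Theorem~\ref{thm:IK} for all
$3\leq s\leq k$, by proving that
$$
\cF^*_q(k,s)\geq q^{U-\Delta},\quad
\Delta=\sum_{d=0}^{k-1}\Bigl\lfloor\frac{d}{s-1}\Bigr\rfloor
\leq\frac{\binom k2}{s-1}~.
$$
This narrows the gap for strong sunflowers, but does not close it.

The paper has the following structure. In Section~\ref{sec:lifted} we
describe the sunflowers of a lifted code and relate them to transversal
designs and packings. In Section~\ref{sec:upper} we recall the proof
of~(\ref{eq:ER}). The three lower bounds are proved in
Sections~\ref{sec:first}, \ref{sec:second}, and~\ref{sec:third}.
Section~\ref{sec:conclusion} lists the questions which remain open.

\section{Lifted codes and transversal packings}
\label{sec:lifted}

In this section we translate the problem into a problem on matrices. We
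then give a condition, in terms of designs, which excludes sunflowers.

\subsection{Sunflowers in lifted codes}

The \emph{lifting}~\cite{SKK08} of a $k\times w$ matrix $A$ over $\F_q$
is the $k$-dimensional subspace
$$
L(A)=\{(x,xA):x\in\F_q^k\}
$$
of $\F_q^{k+w}$. Distinct matrices have distinct liftings. For a code
$\cC\subseteq\F_q^{k\times w}$, not necessarily linear, let
$L(\cC)=\{L(A):A\in\cC\}$. We write $\ker A=\{x:xA=0\}$. Two matrices
$A,B$ \emph{agree on} a subspace $K$ of $\F_q^k$ if
$K\subseteq\ker(A-B)$. The \emph{$j$-prefix} of $A$ is the matrix formed
by its first $j$ columns.

\begin{lemma}
\label{lem:sunflower}
Let $A_1,\ldots,A_s$ be $k\times w$ matrices whose liftings form an
$s$-sunflower with a kernel of dimension $d$. Then
\begin{enumerate}
\item there is a $d$-dimensional subspace $K$ of $\F_q^k$ such that
$\ker(A_a-A_b)=K$ for all $a\neq b$;
\item $k-w\leq d\leq k-1$, and the $(w-k+d+1)$-prefixes of
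$A_1,\ldots,A_s$ are distinct;
\item if the sunflower is strong, then the rows of the matrices
$A_a-A_1$, $2\leq a\leq s$, span a subspace of dimension $(s-1)(k-d)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The projection on the first $k$ coordinates maps $L(A_a)\cap L(A_b)$
isomorphically onto $\ker(A_a-A_b)$. This proves the first claim.

It follows that $\rank(A_a-A_b)=k-d$ for $a\neq b$, and hence
$1\leq k-d\leq w$. If $A_a$ and $A_b$ had the same $(w-k+d+1)$-prefix,
their difference would have at most $k-d-1$ nonzero columns, a
contradiction.

Finally, if $R$ is the span of the rows in the third claim, then the sum
of the petals is $L(A_1)\oplus(\{0\}\times R)$. For a strong sunflower
this gives $k+\dim R=d+s(k-d)$.
\end{IEEEproof}

\subsection{From transversal designs to transversal packings}

Let $V_0=\{0\}\times\F_q^w\subset\F_q^{k+w}$. A subspace meets $V_0$
trivially if and only if it is the graph of a linear map from a subspace
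$K$ of $\F_q^k$ to $\F_q^w$. It is then contained in $L(A)$ if and only
if this map is the restriction of $x\mapsto xA$ to $K$.

The subspaces of $L(\cC)$ are the blocks of a \emph{subspace transversal
design} of strength $t$ if every $t$-dimensional subspace which meets
$V_0$ trivially lies in exactly one of them. Such a design has $q^{tw}$
blocks. For $w\geq k$, an MRD code with minimum rank distance $k-t+1$ is
a linear code of size $q^{tw}$ whose nonzero matrices have rank at least
$k-t+1$.

\begin{theorem}[\cite{EtSi13}]
\label{thm:STD}
If $w\geq k$, the lifting of an MRD code in $\F_q^{k\times w}$ with
minimum rank distance $k-t+1$ is a subspace transversal design of
strength $t$.
\end{theorem}

It was also noted in~\cite{EtSi13} that there is no such design when
$1\leq w<k$ and $1\leq t<k$. This is the range which we need, so we
relax the definition. A code $\cC\subseteq\F_q^{k\times w}$ is a
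\emph{transversal packing} of \emph{strength} $t$ and \emph{index}
$\lambda$ if every $t$-dimensional subspace lies in at most $\lambda$
members of $L(\cC)$. Equivalently, no $\lambda+1$ matrices of $\cC$
agree on a $t$-dimensional subspace of $\F_q^k$. The lifting of such a
code is a subspace packing in the sense of~\cite{EKOO20}.

Let $\cC^{(j)}$ be the set of $j$-prefixes of the matrices in $\cC$,
where each prefix is counted once.

\begin{theorem}
\label{thm:criterion}
Let $\cC\subseteq\F_q^{k\times(k-1)}$. If $\cC^{(d)}$ is a transversal
packing of strength $d$ and index $s-1$ for each $d$, $1\leq d\leq k-1$,
then $\cF_q(k,s)\geq(s-1)|\cC|$.
\end{theorem}
\begin{IEEEproof}
Assume that $L(\cC)$ contains an $s$-sunflower with a kernel of
dimension $d$. By Lemma~\ref{lem:sunflower} with $w=k-1$, we have
$1\leq d\leq k-1$, and the petals yield $s$ distinct matrices of
$\cC^{(d)}$ which agree on a $d$-dimensional subspace. This contradicts
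the hypothesis.

Now take a direct sum of $s-1$ copies of $\F_q^{2k-1}$, and place a copy
of $L(\cC)$ in each summand. A sunflower with a nonzero kernel lies in
one summand, and therefore has fewer than $s$ petals. Two
$k$-dimensional subspaces of $\F_q^{2k-1}$ have a nonzero intersection,
so a sunflower with kernel $\{0\}$ has at most one petal in each
summand. Thus there is no $s$-sunflower.
\end{IEEEproof}

\section{An upper bound on the size of sunflower-free families}
\label{sec:upper}

The bound in this section is not new. Its proof is the one
of~\cite{ErRa60}, and versions for subspaces appear
in~\cite{IhKu26,KhSh26}. We include it since our lower bounds are
compared with this exact form.

\begin{theorem}
\label{thm:upper}
For $k\geq1$ we have $\cF_q(k,s)\leq(s-1)^k[k]!$.
\end{theorem}
\begin{IEEEproof}
Any $s$ one-dimensional subspaces form a sunflower, which settles the
case $k=1$. Let $k\geq2$. In a family with no $s$-sunflower, choose a
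maximal set of members whose pairwise intersections are trivial. It has
at most $s-1$ members, and they contain at most $(s-1)[k]$
one-dimensional subspaces. By maximality, each member of the family
contains one of these. The members which contain a given one-dimensional
subspace $P$, taken modulo $P$, have no $s$-sunflower. Hence
$\cF_q(k,s)\leq(s-1)[k]\,\cF_q(k-1,s)$.
\end{IEEEproof}

\section{Construction for a large number of petals}
\label{sec:first}

In this section we construct codes which satisfy the hypothesis of
Theorem~\ref{thm:criterion}. The columns of the matrices are chosen
independently, each one from a set which has few points in every affine
subspace of a suitable dimension.

\subsection{Preliminaries for the construction}

Assume that $q\geq k$ and let $\alpha_1,\ldots,\alpha_k$ be distinct
elements of $\F_q$. For $1\leq a\leq k$ define, with $0^0=1$,
$$
g_a(y_1,\ldots,y_k)=\sum_{b=1}^k\alpha_b^{a-1}y_b^{k+1-b}.
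$$
The next lemma is a case of the construction of subspace evasive sets by
Dvir and Lovett~\cite{DvLo12}. A proof is given for completeness.

\begin{lemma}
\label{lem:DL}
Let $H$ be an affine subspace of $\F_q^k$ of dimension $i\geq1$, and let
$c_1,\ldots,c_i\in\F_q$. The equations $g_a(y)=c_a$, $1\leq a\leq i$,
have at most $k^i$ common solutions in $H$.
\end{lemma}
\begin{IEEEproof}
Write a basis of the direction space of $H$ in reduced row echelon form,
with pivots in the positions $b_1<\cdots<b_i$. The coordinates
$z_p=y_{b_p}$, $1\leq p\leq i$, are free parameters on $H$. Every other
coordinate $y_b$ is an affine function of those $z_p$ for which $b_p<b$.

Let $e_p=k+1-b_p$. The $i\times i$ Vandermonde matrix
$(\alpha_{b_p}^{a-1})$ is invertible. Hence on $H$ the equations are
equivalent to
$$
z_p^{e_p}=h_p(z_1,\ldots,z_i),\quad 1\leq p\leq i,
$$
where $h_p$ is a linear combination of $1$ and of the powers
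$y_b^{k+1-b}$ for which $b$ is not a pivot position.

Give $z_p$ the weight $1/e_p$. If $b$ is not a pivot position, each
variable in $y_b$ has weight less than $1/(k+1-b)$. Therefore every
monomial of $h_p$ has weight less than $1$, while $z_p^{e_p}$ has weight
$1$. Substituting $h_p$ for a factor $z_p^{e_p}$ thus replaces a
monomial by monomials of smaller weight, and repeated substitution must
terminate. It follows that every function from the set of solutions to
$\F_q$ is a linear combination of the monomials whose degree in each
$z_p$ is less than $e_p$. Hence there are at most
$e_1\cdots e_i\leq k^i$ solutions.
\end{IEEEproof}

From here on $q$ is again an arbitrary prime power.

\begin{lemma}
\label{lem:columns}
Let $1\leq m\leq q$ and $1\leq\ell\leq k-1$ be integers. There is a set
$E_\ell\subseteq\F_q^k$ of size at least $mq^\ell$ such that an affine
subspace of dimension $k-d$ contains
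\begin{itemize}
\item at most $mk^{k-d}$ points of $E_\ell$, if $d=\ell$;
\item at most $k^{k-d}$ points of $E_\ell$, if $\ell<d\leq k-1$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
If $q<k$, the affine subspace has fewer than $k^{k-d}$ points, and any
set of size $mq^\ell$ can be taken.

Assume that $q\geq k$. Let $\Phi$ be a largest fiber of the map
$(g_1,\ldots,g_{k-\ell-1})$, where $\Phi=\F_q^k$ if $\ell=k-1$. Then
$|\Phi|\geq q^{\ell+1}$. The value of $g_{k-\ell}$ divides $\Phi$ into
$q$ classes, some of which may be empty. Let $E_\ell$ be the union of
the $m$ largest classes, so that $|E_\ell|\geq mq^\ell$. On $E_\ell$ the
map $(g_1,\ldots,g_{k-d})$ takes at most $m$ values if $d=\ell$, and one
value if $d>\ell$. The claim now follows from Lemma~\ref{lem:DL}.
\end{IEEEproof}

\subsection{The construction and its analysis}

\textbf{Construction I:} Let $s>D_k=k^{\lfloor k^2/4\rfloor}$ and let
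$$
m=\min\Bigl\{q,\Bigl\lfloor\frac{s-1}{D_k}\Bigr\rfloor\Bigr\}.
$$
Let $E_1,\ldots,E_{k-1}$ be the sets of Lemma~\ref{lem:columns}. The
code $\cC$ consists of all $k\times(k-1)$ matrices whose $\ell$th column
belongs to $E_\ell$ for each $\ell$.

\begin{example}
For $k=2$ and $s=3$ we have $m=1$, and $E_1$ is a parabola
$y_1^2+y_2=c$. The lifted code consists of $q$ lines of a projective
plane, no three of which are concurrent.
\end{example}

\begin{theorem}
\label{thm:first}
If $s>D_k$ and $m$ is as in Construction~I, then
$$
\cF_q(k,s)\geq(s-1)\,m^{k-1}q^{\binom k2}.
$$
\end{theorem}
\begin{IEEEproof}
The size of $\cC$ is at least
$\prod_{\ell=1}^{k-1}mq^\ell=m^{k-1}q^{\binom k2}$.

Let $1\leq d\leq k-1$ and let $K$ be a $d$-dimensional subspace of
$\F_q^k$. Consider the matrices of $\cC^{(d)}$ which agree on $K$ with a
given matrix. Their $\ell$th columns lie in one coset of $K^\perp$,
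which is an affine subspace of dimension $k-d$. By
Lemma~\ref{lem:columns} there are at most $k^{k-d}$ choices for each of
the first $d-1$ columns, and at most $mk^{k-d}$ choices for the last
one. Hence the number of these matrices is at most
$$
mk^{d(k-d)}\leq mD_k\leq s-1 .
$$
Thus $\cC^{(d)}$ is a transversal packing of strength $d$ and index
$s-1$, and Theorem~\ref{thm:criterion} applies.
\end{IEEEproof}

\begin{corollary}
\label{cor:order}
If $D_k<s\leq D_kq$ then
$$
(4D_k)^{1-k}\leq\frac{\cF_q(k,s)}{(s-1)^k[k]!}\leq1 .
$$
For fixed $k$ and $s>D_k$ we have $\cF_q(k,s)=\Theta(q^{\binom k2})$.
\end{corollary}
\begin{IEEEproof}
In the given range $m=\lfloor(s-1)/D_k\rfloor\geq(s-1)/(2D_k)$. Both
claims follow from Theorems~\ref{thm:upper} and~\ref{thm:first} and
from~(\ref{eq:factorial}).
\end{IEEEproof}

\begin{remark}
The same count, with $m=1$, shows that the $k\times w$ matrices whose
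columns all lie in $E_t$ form a transversal packing of strength $t$ and
index $k^{w(k-t)}$, with at least $q^{tw}$ blocks. Hence the size of the
design in Theorem~\ref{thm:STD} can be reached also for $w<k$, with an
index which does not depend on $q$.
\end{remark}

\section{Construction for any number of petals}
\label{sec:second}

Construction~I requires $s$ to grow with $k$. In this section $s$ is
arbitrary, and the construction is changed in two ways. The set from
which a column is taken is random and depends on the previous columns.
In addition, fewer columns are used, so that the petals of a sunflower
must differ in a shorter prefix.

\textbf{Construction II:} Let
$$
r=s-1,\quad c=\Bigl\lceil\frac{k}{\sqrt{2r}}\Bigr\rceil,\quad
a=c+4,\quad w=k-a,
$$
and assume that $w\geq1$. Form a rooted tree with levels $0,1,\ldots,w$,
in which each vertex of level $\ell-1$ has $q^\ell$ children. The tree
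has $q^{\binom{w+1}{2}}$ leaves. Assign to the vertices other than the
root independent uniformly distributed columns of length $k$ over
$\F_q$. For a vertex $v$ of level $\ell$, let $A_v$ be the $k\times\ell$
matrix formed by the columns on the path from the root to $v$. A vertex
is regarded as one of its own ancestors.

For each $d$, $a\leq d\leq k-1$, define
$$
j_d=d-a+1,\quad h_d=\min\{k-d,c\},\quad e_d=j_d+h_d-1 .
$$
Note that $1\leq j_d\leq e_d\leq w$. A vertex $v_0$ of level $e_d$ is
called \emph{$d$-bad} if there are vertices $v_1,\ldots,v_r$ of level
$e_d$ such that
\begin{enumerate}
\item[(B.1)] the ancestors of $v_0,v_1,\ldots,v_r$ in level $j_d$ are
distinct;
\item[(B.2)] $A_{v_0},A_{v_1},\ldots,A_{v_r}$ agree on some
$d$-dimensional subspace of $\F_q^k$.
\end{enumerate}
Delete each leaf which has a $d$-bad ancestor for some $d$, and each
leaf which has the same matrix as another leaf. The code $\cC$ consists
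of the matrices of the remaining leaves.

\begin{lemma}
\label{lem:free}
$L(\cC)$ contains no $s$-sunflower.
\end{lemma}
\begin{IEEEproof}
Assume that $s$ remaining leaves yield a sunflower with a kernel of
dimension $d$. By Lemma~\ref{lem:sunflower} we have $a\leq d\leq k-1$,
the $s$ matrices agree on a $d$-dimensional subspace, and their
$j_d$-prefixes are distinct. Hence the ancestors of these leaves in
level $e_d$ satisfy (B.1) and (B.2). They are $d$-bad, a contradiction.
\end{IEEEproof}

\begin{lemma}
\label{lem:bad}
The probability that a given vertex of level $e_d$ is $d$-bad is at most
$4\cdot2^{-5rh_d/2}$.
\end{lemma}
\begin{IEEEproof}
We omit the subscript $d$. Fix the vertex $v_0$ and a $d$-dimensional
subspace $K$, and condition on the columns of $A_{v_0}$. The matrices
$A_{v_0},\ldots,A_{v_r}$ agree on $K$ if and only if each column on the
paths to $v_1,\ldots,v_r$ lies in the same coset of $K^\perp$ as the
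column of $A_{v_0}$ of the same level. The probability of this event is
$q^{-dN}$, where $N$ is the number of vertices on these paths which are
not on the path to $v_0$.

We sum $q^{-dN}$ over the sequences $v_1,\ldots,v_r$ which satisfy
(B.1), by choosing their vertices one at a time. Assume that
$v_0,\ldots,v_{p-1}$ were chosen. Let $b$ be the level of the first
vertex on the path to $v_p$ which is not on a previous path. By (B.1) we
have $b\leq j$. The parent of this vertex is one of at most $p$
vertices. Hence for a given $b$ there are at most
$p\prod_{\ell=b}^eq^\ell$ choices for $v_p$, and each one adds $e-b+1$
to $N$. The factor contributed by $v_p$ is therefore at most
$$
p\sum_{b=1}^{j}\,\prod_{\ell=b}^{e}q^{\ell-d}\leq2p\,q^{-G},
\qquad G=\sum_{\ell=j}^{e}(d-\ell),
$$
where we used that $d-\ell\geq a-h\geq4$ for $\ell\leq e$.

The product of these $r$ factors is $r!\,2^rq^{-rG}$, and each set
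$\{v_1,\ldots,v_r\}$ is counted $r!$ times. There are fewer than
$4q^{d(k-d)}$ choices for $K$~\cite{KK08}. Thus, with $i=k-d$, the
probability that $v_0$ is $d$-bad is at most
\begin{equation}
\label{eq:union}
4\cdot2^r\,q^{\,i(k-i)-rG}.
\end{equation}

Since $d-j=a-1$, we have
$$
G=\sum_{x=1}^h(a-x)=h\Bigl(c-\frac h2\Bigr)+\frac{7h}{2}.
$$
We claim that $rh(c-h/2)\geq i(k-i)$. There are two cases.
\begin{itemize}
\item Case 1: $i\geq c$. Then $h=c$, and $rc^2/2\geq k^2/4\geq i(k-i)$.
\item Case 2: $i<c$. Then $h=i$. Since $r\geq2$,
$$
r\Bigl(c-\frac i2\Bigr)+i\geq\Bigl(\frac r2+1\Bigr)c\geq\sqrt{2r}\,c\geq k,
$$
and hence $r(c-i/2)\geq k-i$.
\end{itemize}
It follows that~(\ref{eq:union}) is at most
$4\cdot2^rq^{-7rh/2}\leq4\cdot2^{-5rh/2}$.
\end{IEEEproof}

\begin{theorem}
\label{thm:second}
If $w=k-\lceil k/\sqrt{2s-2}\,\rceil-4$ is positive, then
$$
\cF_q(k,s)\geq\tfrac12\,q^{\binom{w+1}{2}}.
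$$
\end{theorem}
\begin{IEEEproof}
We bound the probability that a given leaf is deleted. As $d$ varies,
$h_d$ takes each value smaller than $c$ at most once. It takes the value
$c$ at most $k$ times, and $k\leq\sqrt{2r}\,c\leq rc$. By
Lemma~\ref{lem:bad}, and since $rc\geq r\geq2$, the probability that the
leaf has a $d$-bad ancestor for some $d$ is at most
$$
4\sum_{h\geq1}2^{-5h}+4rc\,2^{-5rc/2}\leq\frac{4}{31}+\frac14 .
$$
Now classify the other leaves by the first level $b$ in which their path
differs from the path to the given leaf. The probability that one of
them has the same matrix as the given leaf is at most
$$
\sum_{b=1}^w\,\prod_{\ell=b}^wq^{\ell-k}\leq2q^{-a}\leq\frac1{16}.
$$
The sum of the two bounds is less than $1/2$. Hence for some choice of
the columns at least half of the leaves remain. Their matrices are
distinct, and the theorem follows from Lemma~\ref{lem:free}.
\end{IEEEproof}

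\begin{corollary}
\label{cor:growth}
Let $\beta=1-1/\sqrt{2s-2}$. For all $q$, $k$, and $s\geq3$,
$$
\frac{\beta^2k^2}{2}-5k\leq\log_q\cF_q(k,s)\leq
\binom k2+k\log_q(2s-2).
$$
\end{corollary}
\begin{IEEEproof}
The upper bound follows from Theorem~\ref{thm:upper}
and~(\ref{eq:factorial}). If $\beta k\leq10$, the lower bound is not
positive. Otherwise $w>\beta k-5>0$, and Theorem~\ref{thm:second} gives
$$
\log_q\cF_q(k,s)\geq\frac{(\beta k-5)^2}{2}-1\geq\frac{\beta^2k^2}{2}-5k .
$$
\end{IEEEproof}

By~(\ref{eq:factorial}), the lower bound on $\cF_q(k,s)$ is
$([k]!)^{\beta^2-o(1)}$ as $k\to\infty$. Some values of $\beta^2$ are
listed in Table~\ref{tab:beta}. If both $k$ and $s$ tend to infinity,
and $\log_qs=o(k)$, then the two bounds of Corollary~\ref{cor:growth}
are asymptotically equal, and $\cF_q(k,s)=q^{(1/2+o(1))k^2}$.

\begin{table}[h]
\centering
\caption{The power of $[k]!$ obtained by Construction II}
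\label{tab:beta}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$s$ & 3 & 9 & 19 & 51 & 201\\ \hline
$\beta^2$ & $1/4$ & $9/16$ & $25/36$ & $81/100$ & $361/400$\\ \hline
\end{tabular}
\end{table}

\section{Construction for strong sunflowers}
\label{sec:third}

In this section we consider $\cF^*_q(k,s)$. Let $r=s-1$. By
Lemma~\ref{lem:sunflower}, the lifting of a linear code has no strong
$s$-sunflower if the code has the following property.
\begin{enumerate}
\item[(P)] For each proper subspace $K$ of $\F_q^k$, the rows of all the
codewords $B$ with $K\subseteq\ker B$ span a subspace of dimension less
than $r(k-\dim K)$.
\end{enumerate}
Layers of MRD codes with $r$ columns each lead to this property when
$r\geq k$. For $r<k$ the designs of Theorem~\ref{thm:STD} are again not
available. We use symmetric matrices instead, since the kernel of a
symmetric matrix determines its row space.

\textbf{Construction III:} The code $\cC$ consists of all $k\times rk$
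matrices $[S_1~S_2~\cdots~S_r]$, where $S_1,\ldots,S_r$ are symmetric
$k\times k$ matrices whose entries satisfy
\begin{equation}
\label{eq:checks}
\sum_{j=1}^{\min\{r,\,k-br\}}S_j(\ell,br+j)=0
\end{equation}
for all integers $b\geq0$ and $\ell$ such that $br<\ell\leq k$.

\begin{example}
For $k=s=3$ the code consists of the $q^8$ matrices
$$
\left(\begin{array}{ccc|ccc}
x_1&x_2&x_3&x_6&-x_1&x_7\\
x_2&x_4&x_5&-x_1&-x_2&-x_3\\
x_3&x_5&0&x_7&-x_3&x_8
\end{array}\right),\quad x_i\in\F_q .
$$
\end{example}

\begin{theorem}
\label{thm:third}
Let $U=(s-1)\binom{k+1}{2}-k$ and
$\Delta=\sum_{d=0}^{k-1}\lfloor d/(s-1)\rfloor$. Then
$\cF^*_q(k,s)\geq q^{U-\Delta}$.
\end{theorem}
\begin{IEEEproof}
The number of equations in~(\ref{eq:checks}) is
$$
\sum_{b\geq0}\max\{k-br,0\}=k+\Delta .
$$
Hence $\cC$ is a linear code of dimension at least $U-\Delta$. It
remains to verify (P).

Let $K$ be a proper subspace of $\F_q^k$, and let $B=[S_1~\cdots~S_r]$
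be a codeword with $K\subseteq\ker B$. Since $S_j$ is symmetric, its
rows are orthogonal to $K$. Therefore the rows of $B$ lie in
$(K^\perp)^r$, a subspace of dimension $r(k-\dim K)$.

Let $u_1,\ldots,u_k$ be the unit vectors of $\F_q^k$. Write the first
one which is not in $K$ as $u_{br+j_0}$, where $b\geq0$ and
$1\leq j_0\leq r$. For $y_1,\ldots,y_r\in\F_q^k$ define
$$
\varphi(y_1,\ldots,y_r)=\sum_{j=1}^{\min\{r,\,k-br\}}y_j\cdot u_{br+j}.
$$
The functional $\varphi$ depends only on $K$. It does not vanish on
$(K^\perp)^r$, since $u_{br+j_0}\notin K=(K^\perp)^\perp$.

Consider the $\ell$th row of $B$. If $\ell\leq br$ then $u_\ell\in K$,
and this row is zero. If $\ell>br$ then $\varphi$ vanishes on this row
by~(\ref{eq:checks}). Thus the rows of all such codewords $B$ lie in one
hyperplane of $(K^\perp)^r$, which proves (P).
\end{IEEEproof}

For $s\geq k+1$ we have $\Delta=0$, which recovers the bound of
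Theorem~\ref{thm:IK}. For $k/2<s-1<k$ we have $\Delta=k-s+1$. In
particular, for fixed $s=k$ the value of $\cF^*_q(k,s)$ is now known up
to a factor $O(q)$. In Table~\ref{tab:strong} the exponents of $q$ in
Theorem~\ref{thm:third} are compared with those in the general bounds of
Theorem~\ref{thm:IK}.

\begin{table}[h]
\centering
\caption{Exponents of $q$ in the bounds on $\cF^*_q(k,s)$}
\label{tab:strong}
\begin{tabular}{|c|c|c|c|c|}
\hline
$s$ & $k$ & lower bound~\cite{IhKu26} & Theorem~\ref{thm:third} &
upper bound~\cite{IhKu26}\\ \hline\hline
3 & 3 & 3 & 8 & 9\\ \hline
3 & 4 & 6 & 14 & 16\\ \hline
3 & 10 & 45 & 80 & 100\\ \hline
4 & 4 & 16 & 25 & 26\\ \hline
5 & 10 & 155 & 202 & 210\\ \hline
\end{tabular}
\end{table}

\begin{remark}
No linear code of $r$-tuples of symmetric matrices with property (P) has
dimension larger than $U-\Delta$. Indeed, (P) for $K=\{0\}$ gives column
vectors $v_1,\ldots,v_r$, not all zero, such that $\sum_jS_jv_j=0$ on
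the code. These are $k$ independent equations, which proves the claim
for $k\leq r$. If $k>r$, choose an $r$-dimensional subspace which
contains $v_1,\ldots,v_r$. The tuples which vanish on it all satisfy the
$k$ equations, and they can be identified with the $r$-tuples of
symmetric matrices of order $k-r$. The codewords among them again have
property (P), and the claim follows by induction.
\end{remark}

\section{Conclusions and future research}
\label{sec:conclusion}

The transversal design formed by a lifted MRD code resembles our
packings of bounded index, which exist for matrices with any number of
columns. These packings show that the Erd\H{o}s--Rado bound for
subspaces has the right order of magnitude when $D_k<s\leq D_kq$. A
random version of the construction shows that the logarithm of the bound
has the right order for every fixed $s\geq3$. The following questions
are not answered by our results.
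\begin{enumerate}
\item What is the least $s$, as a function of $k$, for which
$\cF_q(k,s)=\Theta(q^{\binom k2})$? It is at most $D_k+1$ by
Corollary~\ref{cor:order}. We have not determined the order of
$\cF_q(k,s)$ for $3\leq s\leq D_k$.

\item Does $k^{-2}\log_q\cF_q(k,3)$ converge as $k\to\infty$? Its limit
points lie between $1/8$ and $1/2$.

\item What is the order of $\cF_q(k,s)$ when $s$ is much larger
than~$q$?

\item Is $\cF^*_q(k,s)=\Theta(q^{U-\Delta})$ for all fixed $k$ and $s$?
This is true for $s\geq k+1$ by Theorem~\ref{thm:IK}. The first open
case is $k=s=3$, where the order lies between $q^8$ and $q^9$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ALWZ21}
R. Alweiss, S. Lovett, K. Wu, and J. Zhang, ``Improved bounds for the
sunflower lemma,'' \emph{Ann. of Math.}, vol.~194, pp.~795--815, 2021.

\bibitem{BCW21}
T. Bell, S. Chueluecha, and L. Warnke, ``Note on sunflowers,''
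\emph{Discrete Math.}, vol.~344, 112367, 2021.

\bibitem{BDD22}
A. Blokhuis, M. De Boeck, and J. D'haeseleer, ``On the sunflower bound
for $k$-spaces, pairwise intersecting in a point,'' \emph{Des. Codes
Cryptogr.}, vol.~90, 2022.

\bibitem{CGMZ26}
R. Con, A. Gruica, M. Montanucci, and F. Zullo, ``Sunflowers of
Reed--Solomon codes,'' arXiv:2609.33512, 2026.

\bibitem{DvLo12}
Z. Dvir and S. Lovett, ``Subspace evasive sets,'' in \emph{Proc. 44th
ACM Symp. Theory of Computing}, 2012, pp.~351--358.

\bibitem{ErRa60}
P. Erd\H{o}s and R. Rado, ``Intersection theorems for systems of sets,''
\emph{J. London Math. Soc.}, vol.~35, pp.~85--90, 1960.

\bibitem{EKOO20}
T. Etzion, S. Kurz, K. Otal, and F. \"Ozbudak, ``Subspace packings:
constructions and bounds,'' \emph{Des. Codes Cryptogr.}, vol.~88, 2020.

\bibitem{EtRa15}
T. Etzion and N. Raviv, ``Equidistant codes in the Grassmannian,''
\emph{Discrete Appl. Math.}, vol.~186, pp.~87--97, 2015.

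\bibitem{EtSi13}
T. Etzion and N. Silberstein, ``Codes and designs related to lifted MRD
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~1004--1017, 2013.

\bibitem{IhKu26}
F. Ihringer and A. Kupavskii, ``The Erd\H{o}s--Rado sunflower problem
for vector spaces,'' \emph{Finite Fields Appl.}, vol.~110, 2026;
arXiv:2505.03671.

\bibitem{KhSh26}
M. M. Khodabandeh and I. Shinkar, ``On sampling lower bounds for
polynomials,'' arXiv:2605.00995, 2026.

\bibitem{KK08}
R. Koetter and F. R. Kschischang, ``Coding for errors and erasures in
random network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54,
pp.~3579--3591, 2008.

\bibitem{Ota26}
K. Otal, ``On set-like sunflower-free families of subspaces over finite
fields,'' arXiv:2605.12232, 2026.

\bibitem{SKK08}
D. Silva, F. R. Kschischang, and R. Koetter, ``A rank-metric approach to
error control in random network coding,'' \emph{IEEE Trans. Inf.
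Theory}, vol.~54, pp.~3951--3967, 2008.

\end{thebibliography}

\end{document}
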